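# Lattice theory of radiative damping and undamped modes in a commensurate monolayer solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radiative damping of a commensurate monolayer was treated by Bruch and Hansen, Phys. Rev. B **55**, 1782 (1997), with an elastic continuum for the substrate. Here the response for both polarizations is obtained in closed form for a discrete layered substrate with arbitrary dispersion within the layers. The damping of the longitudinal in-plane branch is shown to vanish exactly at a point inside the bulk continuum. For a small zone-center gap this is proved for a general harmonic crystal, including Umklapp processes, under stated symmetry and elastic conditions. The phase velocity of the undamped mode then tends to $[(C_{11}C_{33}-C_{13}^2)/\rho(C_{33}+C_{13})]^{1/2}$. For a layer model of Kr, Xe, and N$_2$ on graphite, existence is proved at the actual coupling strengths. At larger wave numbers, a coupling required by rotational invariance raises the in-plane width by about an order of magnitude. The avoided crossing of the perpendicular mode is related explicitly to its zone-center width.

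## I. Introduction

An adlayer vibration that overlaps the bulk phonon bands normally decays by emitting sound into the substrate. Hall, Mills, and Black [1] calculated this damping for perpendicular motion on an isotropic continuum. Bruch and Hansen [2], cited below as BH, treated both polarizations of a commensurate layer on a hexagonal continuum. They distinguished region I, where two sagittal bulk waves carry off energy, region II, where one does, and region III, where none does. For graphite they found small but finite in-plane widths in region II, with lifetimes of the order of nanoseconds. They left open the effects of spatial dispersion and the relation between the size of the avoided crossing and the coupling constants.

Later continuum work treated general overlayer structures on an isotropic substrate [3], and the damping has been calculated with lattice dynamics at zero wave vector [4]. Atomistic slab calculations for graphite [5] give frequencies but not widths. The closest lattice solution is that of Ong, Zhang, and Zhang [6] for a stack of flexible sheets. It retains only perpendicular motion and has no interlayer shear. Related continuum models describe microsphere monolayers and weakly bonded films [7].

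Isolated undamped points on leaky branches are known for bare crystals [8]. Maznev and Every [9] found them for an elastic film on an isotropic substrate and explained their robustness. In optics such points are protected by a winding number when a twofold axis is present [10]. We use both ideas, but know of no earlier existence proof for a monolayer on a lattice.

Here we solve the coupled in-plane and perpendicular problem for a layered lattice. We then prove that region II contains an exactly undamped mode, both at finite coupling in that lattice and at small gap in a general crystal.

Section II defines the model and Sec. III gives its Green's function. Section IV establishes the undamped mode. Special cases are treated in Sec. V and graphite in Sec. VI, and Sec. VII lists what remains open. The proof for a general crystal is in Appendix A. All numbers were evaluated by hand from the formulas given.

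## II. Interaction model

### A. Layered substrate

The substrate consists of sheets $n=1,2,\dots$, numbered downward, with spacing $d$ and mass $M=\rho d$ per unit area. The wave vector $q\hat x$ lies in a mirror plane, so the sagittal and shear-horizontal motions separate. Sheet $n$ has the sagittal displacement $(iU_n,W_n)e^{i(qx-\omega t)}$, and we write $\mathbf u_n=(U_n,W_n)$.

Let $\bar U_n=(U_n+U_{n+1})/2$ and $\delta U_n=U_n-U_{n+1}$, and likewise for $W$. The potential energy per unit area is

$$
E_s=\tfrac12\sum_{n\ge1}\Big[AU_n^2+BW_n^2+k\,\delta W_n^2+s\big(\delta U_n+\tfrac gs\bar W_n\big)^2-2\gamma\,\delta W_n\bar U_n\Big]. \tag{2.1}
$$

In Sec. III the six coefficients may be any real functions of $q$ with $s,k>0$, $B\ge0$, and $Ak>\gamma^2$. These conditions ensure stability. Elsewhere we use

$$
A=C_{11}dq^2,\quad B=MK^2q^4,\quad k=C_{33}/d,\quad s=C_{44}/d,\quad g=C_{44}q,\quad \gamma=C_{13}q. \tag{2.2}
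$$

This is a model of Komatsu's type [11], with bending constant $K$, that reproduces all four sagittal elastic constants.

### B. Adlayer and coupling

The adlayer has mass $\sigma$ per unit area, displacement $(iw_x,w_z)$, and intrinsic longitudinal frequency $\omega_\ell(q)=O(q)$. On a static substrate its zone-center frequencies are $\omega_\parallel$ and $\omega_\perp$. Define

$$
\lambda_x=\sigma\omega_\parallel^2,\quad \lambda_z=\sigma\omega_\perp^2,\quad \mathbf\Lambda={\rm diag}(\lambda_x,\lambda_z),\quad \Omega^2=\omega_\parallel^2+\omega_\ell^2 .
$$

Completing the square puts any harmonic coupling to the top sheet, at a site with a twofold axis, in the form

$$
E_a=\tfrac12\big[\sigma\omega_\ell^2w_x^2+(\mathbf w-\mathbf T\mathbf u_1)\cdot\mathbf\Lambda(\mathbf w-\mathbf T\mathbf u_1)+\mathbf u_1\cdot\mathbf Y\mathbf u_1\big], \tag{2.3}
$$

with real matrices $\mathbf T(q)$ and $\mathbf Y(q)$. BH dropped the phase factors in the coupling, which amounts to $\mathbf T=\mathbf 1$ and $\mathbf Y=0$.

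To restore them, let an adatom at height $h$ interact through a pair potential $\phi$ with top-sheet atoms $J$, at lateral offsets $x_J$ and distances $R_J$. Then

$$
\phi_{xz}=-(\phi''-\phi'/R)\,xh/R^2,\qquad \phi_{xx}=(\phi''-\phi'/R)\,x^2/R^2+\phi'/R .
$$

Vertical equilibrium requires $\sum_J\phi'/R_J=0$, so that $\sum_J\phi_{xz}x_J=-h\sum_J\phi_{xx}$. Expansion of $\sum_J\nabla\nabla\phi\,e^{iqx_J}$ therefore gives, up to terms of order $q^2$,

$$
\mathbf T=\begin{pmatrix}1&-qh\\ qh'&1\end{pmatrix},\qquad h'=h\lambda_x/\lambda_z,\qquad \mathbf Y=0. \tag{2.4}
$$

The entry $-qh$ is required by rotational invariance, since tilting the surface carries the adatom sideways. Section III holds for any $\mathbf T$ and $\mathbf Y$, and Eq. (2.4) is used after that.

### C. Comments

The layer model omits Umklapp processes, forces beyond adjacent sheets, and the stacking sequence. The result of Sec. IV.C does not use this model. Anharmonicity is omitted throughout.

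## III. Lattice Green's function

### A. Partial waves

Define

$$
a=A-M\omega^2,\quad \beta=B-M\omega^2,\quad e=\beta+g^2/s,\quad b=g+\gamma,\quad \tilde s=s+a/4,\quad \tilde k=k+\beta/4. \tag{3.1}
$$

The identity $\sum_nU_n^2=\frac12U_1^2+\sum_n(\bar U_n^2+\frac14\delta U_n^2)$ and its analog for $W$ give

$$
2E_s-M\omega^2\sum_n\mathbf u_n^2=\tfrac12(aU_1^2+\beta W_1^2)+\sum_n\big[\bar{\mathbf u}_n\cdot\mathbf L_0\bar{\mathbf u}_n+2\,\delta\mathbf u_n\cdot\mathbf L_1\bar{\mathbf u}_n+\delta\mathbf u_n\cdot\mathbf L_2\,\delta\mathbf u_n\big], \tag{3.2}
$$

where

$$
\mathbf L_0={\rm diag}(a,e),\qquad \mathbf L_1=\begin{pmatrix}0&g\\-\gamma&0\end{pmatrix},\qquad \mathbf L_2={\rm diag}(\tilde s,\tilde k).
$$

The sum is the midpoint rule for a continuum with frequency-dependent moduli. That rule is known from the theory of absorbing boundaries to preserve the half-space impedance [12], as we now verify for this case.

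Put $\mathbf t_n=\mathbf L_2\delta\mathbf u_n+\mathbf L_1\bar{\mathbf u}_n$ and $\mathbf p_n=\mathbf L_0\bar{\mathbf u}_n+\mathbf L_1^T\delta\mathbf u_n$. With a force $\mathbf f$ applied to the top sheet, the equations of motion are

$$
\mathbf t_n+\tfrac12\mathbf p_n=\mathbf t_{n-1}-\tfrac12\mathbf p_{n-1}\quad(n\ge2),\qquad \mathbf f=\mathbf t_1+\tfrac12\mathbf p_1+\tfrac12{\rm diag}(a,\beta)\,\mathbf u_1. \tag{3.3}
$$

Take $\mathbf u_n=\zeta^{n-1}(U,W)$ with $\zeta=(2-\kappa)/(2+\kappa)$. This wave decays with depth when ${\rm Re}\,\kappa>0$, and it satisfies $\delta\mathbf u_n=\kappa\bar{\mathbf u}_n$. The bulk equation becomes $\mathbf p_n=\kappa\mathbf t_n$, that is,

$$
(a-\tilde s\kappa^2)U=b\kappa W,\qquad (\tilde k\kappa^2-e)W=b\kappa U. \tag{3.4}
$$

Hence

$$
\tilde s\tilde k\,\kappa^4-(a\tilde k+e\tilde s-b^2)\kappa^2+ae=0. \tag{3.5}
$$

Because $(1+\kappa/2)\bar{\mathbf u}_1=\mathbf u_1$, the force that sustains one such wave is

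$$
\mathbf f=\big[\kappa\mathbf L_2+\mathbf L_1+\tfrac12{\rm diag}(a,\beta)\big]\mathbf u_1. \tag{3.6}
$$

### B. Surface impedance

Let ${\rm Re}\,\omega\ge0$ and ${\rm Im}\,\omega>0$. A root of Eq. (3.5) with $|\zeta|=1$ would be a bulk wave with complex or negative $\omega^2$, which stability excludes. Exactly two roots $\kappa_1,\kappa_2$ therefore have positive real parts.

Write $\Sigma=\kappa_1+\kappa_2$ and $\Pi=\kappa_1\kappa_2$. The matrix with eigenvalues $\kappa_j$ and the eigenvectors $(b\kappa_j,\,a-\tilde s\kappa_j^2)$ of Eq. (3.4) is

$$
\mathbf N=\frac1{a+\tilde s\Pi}\begin{pmatrix}a\Sigma&-b\Pi\\ ab/\tilde k&\tilde s\Pi\Sigma\end{pmatrix}.
$$

Degenerate cases follow by continuity. Superposing the two waves replaces $\kappa\mathbf L_2$ in Eq. (3.6) by $\mathbf L_2\mathbf N$.

Now define

$$
\xi=\sqrt a\sqrt{\tilde k},\qquad \eta=\sqrt e\sqrt{\tilde s},\qquad R=\sqrt{1-b^2/(\xi+\eta)^2}.
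$$

Equation (3.5) gives $\tilde s\tilde k\,\Pi=\xi\eta$ and $\tilde s\tilde k\,\Sigma^2=(\xi+\eta)^2-b^2$. It follows that $\mathbf f=\mathbf Z\mathbf u_1$, with

$$
\mathbf Z=\begin{pmatrix}R\sqrt a\sqrt{\tilde s}+\dfrac a2&\dfrac{g\xi-\gamma\eta}{\xi+\eta}\\[3mm] \dfrac{g\xi-\gamma\eta}{\xi+\eta}&R\sqrt e\sqrt{\tilde k}+\dfrac\beta2\end{pmatrix}. \tag{3.7}
$$

All square roots are principal values. Indeed, on the imaginary $\omega$ axis $a,e,\tilde s,\tilde k,\Sigma$, and $\Pi$ are positive. In the open first quadrant $a,e,\tilde s,\tilde k$, and $\xi+\eta$ lie in the lower half-plane, so no radicand meets the negative real axis. Real frequencies are reached as $\omega+i0$.

The surface Green's function is $\mathbf G=\mathbf Z^{-1}$. The same steps give the shear-horizontal impedance $\sqrt{a_y}\sqrt{s+a_y/4}+a_y/2$, where $a_y=C_{66}dq^2-M\omega^2$.

### C. Adlayer response

Let $\boldsymbol\varphi=\mathbf\Lambda(\mathbf w-\mathbf T\mathbf u_1)$ be the force in the coupling, and let $\mathbf F$ be an external force on the adlayer. Then

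$$
(\mathbf Z+\mathbf Y)\mathbf u_1=\mathbf T^T\boldsymbol\varphi,\qquad \mathbf F=\boldsymbol\varphi-\sigma\,{\rm diag}(\omega^2-\omega_\ell^2,\ \omega^2)\,\mathbf w. \tag{3.8}
$$

Elimination gives $\mathbf w=\boldsymbol\chi\mathbf F$, with

$$
\boldsymbol\chi^{-1}=\big[\mathbf\Lambda^{-1}+\mathbf T(\mathbf Z+\mathbf Y)^{-1}\mathbf T^T\big]^{-1}-\sigma\,{\rm diag}(\omega^2-\omega_\ell^2,\ \omega^2). \tag{3.9}
$$

The response functions of BH are $S_{\alpha\alpha}=|\sigma\omega\chi_{\alpha\alpha}|^2$. Equations (3.7) and (3.9) give them for arbitrary $qd$ and coupling strength.

## IV. Undamped modes in the continuum

### A. Motion without radiation

The thresholds are $\omega_L^2=A/M$ and $\omega_T^2=(B+g^2/s)/M$. Region II is $\omega_T<\omega<\omega_L$, where $a>0>e$. We consider the part of it in which

$$
\tilde k>0,\qquad \tilde k(a-e)>b^2,\qquad \gamma>0. \tag{4.1}
$$

Equation (3.5) then has one negative root $\kappa^2$, which is the radiated wave, and one positive root. From here on $\kappa$ denotes the positive, evanescent solution. It is continuous up to both thresholds, is positive at $\omega_T$, and vanishes at $\omega_L$.

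For the evanescent wave alone, $\mathbf u_1=(1,r)$, and Eqs. (3.4) and (3.6) give

$$
r=\frac{b\kappa}{\tilde k\kappa^2+|e|},\qquad f_x=\tilde s\kappa+gr+\frac a2\ge0,\qquad f_z=g-\frac{b|e|}{\tilde k\kappa^2+|e|}+\frac{\beta r}2. \tag{4.2}
$$

With $\boldsymbol\varphi=(\mathbf T^T)^{-1}\mathbf f$ and $\mathbf w=\mathbf T\mathbf u_1+\mathbf\Lambda^{-1}\boldsymbol\varphi$, the external force that sustains this motion is

$$
\begin{aligned}
F_x&=\frac{\Omega^2-\omega^2}{\omega_\parallel^2}\,\varphi_x-\sigma(\omega^2-\omega_\ell^2)(1-qhr),\\
F_z&=\Big(1-\frac{\omega^2}{\omega_\perp^2}\Big)\frac{f_z+qhf_x}{1+q^2hh'}-\sigma\omega^2(r+qh').
\end{aligned} \tag{4.3}
$$

Both components are real. An interior point of region II with $F_x=F_z=0$ is a free vibration that decays exponentially with depth and does not radiate.

We shall need a bound on $r$. Equation (3.4) reads $a=\tilde s\kappa^2+b\kappa r$ and $|e|=b\kappa/r-\tilde k\kappa^2$. The second relation implies $\kappa r\le b/\tilde k$ and $|e|\le b^2/(4\tilde kr^2)$. Adding the resulting bounds on $a$ and $|e|$ gives

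$$
r^2\le\frac{b^2\,(\tilde s/\tilde k+1/4)}{\tilde k(a-e)-b^2}. \tag{4.4}
$$

### B. Long waves

Let $q\to0$ at fixed $v=\omega/q$, and put $\hat b=C_{13}+C_{44}$ and $\Delta=C_{11}-C_{44}$. We assume

$$
C_{13}>0,\qquad C_{33}\Delta>\hat b^2, \tag{4.5}
$$

which is the limiting form of Eq. (4.1). The force $\mathbf f$ tends to the elastic traction $\mathbf t$, with $t_x/q>0$ except at the longitudinal threshold.

Define $y=(\kappa/qd)^2$, $\nu=\rho v^2-C_{44}$, and $j=C_{33}+\nu/y$. Equation (3.5) becomes $(\Delta-\nu-C_{44}y)j=\hat b^2$. Therefore

$$
\nu=\frac{j-C_{33}}{j-C_{33}+C_{44}}\Big(\Delta-\frac{\hat b^2}j\Big),\qquad \frac{t_z}q=\frac{\hat bC_{33}}j-C_{13}. \tag{4.6}
$$

Both factors in $\nu$ are positive and increasing for $j>C_{33}$. As $j$ runs from $C_{33}$ to infinity, $v$ crosses region II once, and $t_z/q$ falls monotonically from $C_{44}$ to $-C_{13}$. It has a single, simple zero at $j=\hat bC_{33}/C_{13}$, where $v=v_*$ and

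$$
\rho v_*^2=\frac{C_{11}C_{33}-C_{13}^2}{C_{33}+C_{13}}. \tag{4.7}
$$

At this velocity a tangential force excites only the evanescent wave. For an isotropic solid $\rho v_*^2=2C_{44}$, which is the classical Lamé condition for shear waves incident at $45^\circ$.

### C. General crystal with a small gap

Consider a semi-infinite harmonic crystal with a commensurate adlayer and any number of atoms per cell. Assume the following.

1. The forces have finite range. Below a finite depth the crystal is periodic and free of stress, with positive definite elastic constants. Its only zero frequencies are the acoustic ones at zero wave vector.
2. The structure and its force constants have a twofold axis along $z$ and the mirror plane $y=0$.
3. The force constants are $\Phi_0+\epsilon^2\Phi_1$. The part $\Phi_0$ is invariant under rigid translations, rigid rotations, and uniform sliding of the adlayer. Translations and slides are its only bounded static modes at $q=0$.
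4. The corrugation $\Phi_1$ is confined to the surface and is translation invariant. It gives a rigid slide along $x$ the frequency $\omega_\parallel=\epsilon\bar\omega_\parallel>0$.
5. Equation (4.5) holds, with $C_{44}$ the sagittal shear modulus. Also $c_\ell^2<v_*^2$ and $c_\times^2\ne v_*^2$. Here $c_\ell$ is the sound speed of the sliding layer and $c_\times^2$ is a second surface constant, both defined in Eq. (A2).

*Then, for all sufficiently small $\epsilon$, there is an exactly undamped sagittal normal mode, localized at the surface and embedded in the sagittal bulk continuum, with*

$$
q=\frac{\omega_\parallel}{\sqrt{v_*^2-c_\ell^2}}\,[1+O(\epsilon)],\qquad \frac\omega q=v_*\,[1+O(\epsilon)]. \tag{4.8}
$$

The proof, in Appendix A, retains all Umklapp processes, phase factors, and internal modes. The corrections in Eq. (4.8) move the mode but give it no width.

### D. Layered substrate at finite coupling

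The gap of a real monolayer need not be small, so we also give a criterion with no small parameter. Assume Eq. (4.5). Choose $q_1$ such that $\omega_T<\min(\omega_L,\Omega)$ for $0<q\le q_1$, and let $\mathcal D$ be the region

$$
0<q\le q_1,\qquad \omega_T\le\omega\le\min(\omega_L,\Omega).
$$

*Suppose that Eq. (4.1), $\omega<\omega_\perp$, and $qhr<1$ hold throughout $\mathcal D$. Suppose also that on the sides $\omega=\omega_T$ and $q=q_1$*

$$
\Big(1-\frac{\omega^2}{\omega_\perp^2}\Big)\Big[g-\frac{b|e|}{\tilde k\kappa^2+|e|}-\frac{M\omega^2r}2\Big]>\sigma\omega^2(r+qh')(1+q^2hh'). \tag{4.9}
$$

*Then there is an undamped mode in the interior of $\mathcal D$.*

To prove this, cut $\mathcal D$ off at a small wave number $q_0$ and examine $\mathbf F$ on the boundary.

1. On the lower and right sides $F_z>0$. This follows from Eqs. (4.2), (4.3), and (4.9), using $f_x\ge0$ and $\beta\ge-M\omega^2$.
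2. On the upper side, either $\omega=\Omega$ or $\omega=\omega_L$. In the first case $F_x=-\lambda_x(1-qhr)<0$. In the second, $\kappa=r=a=0$ and $\mathbf f=(0,-\gamma)$, so $F_z<0$.
3. As $q\to0$, $\mathbf F/q$ tends to $\mathbf t/q$ uniformly in $v$. By Sec. IV.B, for small enough $q_0$ every point of the left side has $F_x>0$ or $F_z<0$. The upper end of that side lies on $\omega=\omega_L$.

Follow the polar angle $\theta$ of $\mathbf F$ counterclockwise around the boundary. At the lower left corner, items 1 and 3 give $0<\theta<\pi/2$. Along the lower and right sides $\theta$ stays in $(0,\pi)$, and by item 2 it ends in $(\pi/2,\pi)$.

On the upper side $\mathbf F$ avoids the closed first quadrant and ends with $F_z<0$, so $\theta$ ends in $(\pi,2\pi)$. On the left side $\mathbf F$ avoids the closed second quadrant, so $\theta$ returns in $(2\pi,5\pi/2)$.

The winding number is therefore one, and the continuous field $\mathbf F$ vanishes at an interior point. This completes the proof.

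## V. Special cases

### A. Continuum limit and zone center

For $d\to0$, Eq. (3.7) becomes the impedance of a hexagonal half-space [13]. The theory of BH follows on setting $h=0$ and $B=0$ and using their effective $C_{44}$.

At $q=0$ and finite $d$, let $\omega_m^2=4k/M$ and $c_z^2=C_{33}/\rho$. For $\omega<\omega_m$,

$$
G_{zz}=-\frac1{2k}+\frac{i\sqrt{1-\omega^2/\omega_m^2}}{\rho c_z\omega}. \tag{5.1}
$$

This is the familiar result for a chain, and $G_{xx}$ has the same form with $s$ in place of $k$. For weak coupling and $\omega_\perp\ll\omega_m$ the width is the BH value $\Gamma_z=\sigma\omega_\perp^2/\rho c_z$.

### B. Light adlayer

To first order in $\sigma$, and for $\Omega\ne\omega_\perp$, the in-plane pole of Eq. (3.9) is at $\omega^2=\Omega^2-\sigma\omega_\parallel^4(\mathbf T\mathbf G\mathbf T^T)_{xx}$.

In region II both $\mathbf f$ and $\mathbf G\mathbf f=(1,r)$ are real, so $({\rm Im}\,\mathbf G)\mathbf f=0$. The symmetric matrix ${\rm Im}\,\mathbf G$ is thus proportional to the dyad of $(f_z,-f_x)$. The full width is

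$$
\Gamma_x=\frac{\sigma\omega_\parallel^4}{\Omega}\Big(\frac{f_z}{f_x}+qh\Big)^2\,{\rm Im}\,G_{zz}(q,\Omega). \tag{5.2}
$$

The squared factor displays the zero of the damping. It also shows that the term $qh$ matters whenever it is comparable to $f_z/f_x$, even if $qh\ll1$.

### C. Inextensible sheets

Let $A\to\infty$ and $\omega_\parallel=0$, and put $X=\omega_T^2-\omega^2$ and $\tau=C_{44}q^2/\rho$, with $\tau<\omega_m^2$. Then $R\to1$, and the perpendicular modes in region III satisfy

$$
J(X)\equiv\sqrt{X(X+\omega_m^2-\tau)}+X-\tau=\frac{\Gamma_z\omega_m\,\omega^2}{\omega_\perp^2-\omega^2}. \tag{5.3}
$$

The continuum has $J=\omega_m\sqrt X$ instead. In both cases the coupling enters through $\Gamma_z$, so the zone-center width fixes the size of the avoided crossing.

The left side decreases with $\omega$, and the right side increases on either side of its pole. Comparing end values shows that there is always exactly one root below $\min(\omega_\perp,\omega_T)$. A second sharp resonance exists if and only if

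$$
\omega_T>\omega_\perp\quad\text{and}\quad \tau>\frac{\Gamma_z\omega_m\,\omega_T^2}{\omega_T^2-\omega_\perp^2}. \tag{5.4}
$$

At the crossing $\omega_T=\omega_\perp$, suppose that $\tau^2/\omega_m^2\ll X\ll\omega_m^2$. Equation (5.3) then reduces to

$$
X^{3/2}\simeq\Gamma_z(\omega_\perp^2-X). \tag{5.5}
$$

When the fractional shift is small, it is $\frac12(\Gamma_z/\omega_\perp)^{2/3}$. This exponent is the known signature of coupling to a band edge [14]. It appears because the Rayleigh wave, at $X=\tau^2/(\omega_m^2+\tau)$, is very weakly bound. Hybridization of adlayer and surface waves is also discussed in Ref. [15].

## VI. Commensurate monolayers on graphite

We use the parameters of BH with $d=3.35$ Å. With frequencies in meV and $q$ in Å$^{-1}$,

$$
\frac AM=2.025\times10^4q^2,\quad \frac BM=1100\,q^4,\quad \frac kM=62.15,\quad \frac sM=6.81,\quad \frac gM=22.8\,q,\quad b=4.75\,g.
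$$

Equation (4.5) holds, and $v_*=18.2$ km/s.

| Adlayer | $\sigma/M$ | $\omega_\perp$ (meV) | $\omega_\parallel$ (meV) |
|---|---|---|---|
| Kr | 1.17 | 4.1 | 1.03 |
| Xe | 1.83 | 3.0 | 0.57 |
| N$_2$ | 0.39 | 6.0 | 1.65 |

First we apply Sec. IV.D with $q_1=0.04$ Å$^{-1}$. We assume only that $0\le h\le4$ Å and $0\le\omega_\ell/q\le2$ km/s. The nearest-neighbor Lennard-Jones sound speeds for the BH parameters do not exceed 1.6 km/s.

For all three adlayers $\omega_T<\min(\omega_L,\Omega)$, and the following bounds hold on $\mathcal D$:

$$
\omega^2\le3.01,\quad \omega^2/\omega_\perp^2<0.09,\quad \sigma\omega^2/M<1.6,\quad \tilde k/M>61.3,\quad \tilde s/M<15,\quad qh'<0.013.
$$

Since $(a-e)/M>2.01\times10^4q^2$, Eq. (4.1) holds, and Eq. (4.4) gives $r<0.07$. In particular $qhr<1$.

On the right side $\kappa^2\ge(a-b^2/\tilde k)/\tilde s>1.9$. Therefore

$$
\frac{b|e|}{\tilde k\kappa^2+|e|}<0.12\,g,\qquad M\omega^2<3.4\,g,\qquad \sigma\omega^2<1.8\,g.
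$$

The same three bounds hold on the lower side, where $e=0$ and $M\omega^2<0.14\,g$. The left member of Eq. (4.9) then exceeds $0.69\,g$, while the right member is below $0.15\,g$.

Each of the three monolayers thus has an undamped mode in the continuum at some $q<0.04$ Å$^{-1}$, along every mirror direction of its Brillouin zone. The proof and the bounds also apply with the lattice terms omitted and $h=0$. The zero is therefore present in the equations of BH, as an exception to the finite widths that they report. For Kr with $h=3.3$ Å, a rough solution of Eq. (4.3) places it near $q=0.007$ Å$^{-1}$ and $\omega=0.8$ meV.

Second, we estimate the in-plane width farther into region II. Take Kr at $q=0.06$ Å$^{-1}$, with $\Omega\simeq\omega_\parallel$ and $h=3.3$ Å. In both models $M\,{\rm Im}\,G_{zz}\simeq0.145$ meV$^{-2}$, so the expansion parameter $\sigma\omega^2|G_{zz}|$ for Eq. (5.2) is about 0.2.

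| Model | $f_z/f_x$ | $qh$ | Lifetime $1/\Gamma_x$ |
|---|---|---|---|
| Continuum, no phase factors | 0.062 | 0 | 0.9 ns |
| Layer model | 0.017 | 0.198 | 0.08 ns |

The first row agrees with the nanosecond scale found by BH. The second has a width about twelve times larger. The in-plane motion of the adatoms exerts a torque on the top sheet, and that torque radiates flexural waves efficiently.

Third, we use Eq. (5.3) for the perpendicular mode of Kr, for which $\Gamma_z=2.5$ meV. At $q=0.6$ Å$^{-1}$ the frequency is lowered by 4.9%, against 8.7% for the continuum. BH found that at large $q$ their shift exceeded the slab result [5] by about one half. Discreteness thus supplies a correction of the required sign and size, although the parameters of the slab calculation differ.

At the crossing itself both models give a shift near 27%. Discreteness alone does not explain the discrepancy that BH noted there.

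Finally, Eq. (5.4) requires $q>0.65$ Å$^{-1}$ for both Kr and Xe. This is consistent with the single sharp perpendicular resonance that BH obtained on graphite.

## VII. Prospects

The exact zero relies on a twofold axis normal to the surface. The layer model has one, but the stacking of real graphite lowers the surface symmetry to threefold. The residual width from this cause has not been calculated here. Faces such as (100) of a cubic crystal have the required symmetry. Along [100], if Eq. (4.5) holds, $\rho v_*^2=C_{11}-C_{12}$.

We have not proved that the undamped point is unique at finite coupling, and substrates that violate Eq. (4.5) are not covered. Near the zero, anharmonicity and disorder will set the lifetime. On graphite the zero lies at a very small wave number, so the enhanced width of Eq. (5.2) is probably the easier prediction to test.

## Appendix A: Proof for a general crystal

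**Real form.** Let $H(q)=H_0(q)+\epsilon^2H_1(q)$ be the force-constant matrix for displacements that are even under the mirror. Bloch phases are taken at the atomic positions. Let $m$ be the mass matrix, and take scalar products per unit area.

The twofold rotation $S$ satisfies $SH(q)S=H(-q)=H(q)^*$. Hence $H$ is real and symmetric on the real vector space defined by $S\Psi=\Psi^*$.

That space contains the common translations $n_z=\hat z$ and $n_x=i\hat x$, and the slide $n_a$, equal to $i\hat x$ on the adlayer only. Under $S$, $n_z$ is even, while $n_x$ and $n_a$ are odd. Below, $H_0$, $H_1$, and the $q$-derivatives $H_0'$, $H_0''$ are evaluated at $q=0$. Of these, $H_0'$ reverses parity and the others preserve it.

We need the relations

$$
n_j\cdot H_0'n_a=0,\qquad j=a,x,z. \tag{A1}
$$

For $j=a,x$ they follow from parity. For $j=z$, a rigid rotation exerts no force, so $H_0'n_z=\pm H_0(z\,n_x)$. This vector is orthogonal to $n_a$ because $H_0n_a=0$.

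**Static problem.** Number the bulk cells by their depth $n$, and let $\mathcal X$ be the space of vectors with $\sum_ne^{2\delta n}|\Psi_n|^2<\infty$. By assumption 1, for small $\delta>0$ the only static bulk root with $e^{-\delta}\le|\zeta|\le e^{\delta}$ is $\zeta=1$.

A block Toeplitz operator whose symbol is continuous and invertible on its circle is Fredholm [16]. Finite-rank changes preserve that property, so $H_0$ is Fredholm on $\mathcal X$.

Its cokernel consists of the static solutions in the dual space, which allows slow exponential growth. In the bulk, such a solution is a sum of decaying terms, a translation, and a uniform strain $\partial_z\mathbf u$. A nonzero strain would transmit a net force, which a free surface cannot balance. The solution is therefore bounded. By assumption 3, the cokernel is spanned by $n_a,n_x,n_z$, and the kernel in $\mathcal X$ is spanned by $n_a$.

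**Evanescent wave.** Put $q=\epsilon\bar q$ and $\omega=\epsilon\bar\omega$, with $v$ near $v_*$. Eliminating the optical coordinates reduces the bulk equations to $\epsilon^2$ times the elastic equations, plus analytic terms of order $\epsilon^3$. This is the method of long waves [17].

The evanescent root of the elastic equations is real and simple. The implicit function theorem thus gives an exact, real, decaying bulk solution $\psi$, analytic in $(\epsilon,\bar q,\bar\omega)$. Extend it analytically to the surface atoms so that $\psi=n_x+rn_z$ at $\epsilon=0$.

The residual $\mathcal R=(H-\omega^2m)\psi$ has finite support, and $\mathcal R=\epsilon\mathcal R_1+O(\epsilon^2)$. Here $\mathcal R_1$ is the static force needed to hold the crystal in the homogeneous deformation that $\psi$ has at the surface.

Equation (A1) and $H_0n_a=0$ give $n_a\cdot\mathcal R_1=0$. The other two projections are the elastic tractions of Sec. IV.B:

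$$
n_x\cdot\mathcal R_1=\bar t_x,\qquad n_z\cdot\mathcal R_1=\bar t_z,\qquad \bar{\mathbf t}=\mathbf t/\epsilon .
$$

To see this, note that both are linear in the displacement gradient. For $\partial_z\mathbf u$ alone they equal the force transmitted through the bulk, which fixes the coefficients $C_{44}$ and $C_{33}$.

Parity leaves two more coefficients. That of $\partial_xu_z$ in $\bar t_x$ is $C_{44}$, since a rotation needs no force. For that of $\partial_xu_x$ in $\bar t_z$, apply the symmetry of $H$ to two distinct decaying long waves below the continuum. It gives $\mathbf u'\cdot\mathbf t=\mathbf u\cdot\mathbf t'$. The elastic traction obeys this relation and the two polarizations are independent, so the coefficient is $C_{13}$.

**Reduction.** Seek a mode

$$
\Psi=n_a+\epsilon\mu\,\psi+\mathbf y,\qquad \mathbf y\in\mathcal X,\quad n_a\cdot\mathbf y=0,
$$

with $\mu$ real. Project the equation of motion on the range of $H_0$. For small $\epsilon$ the projected equation has a unique analytic solution

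$$
\mathbf y=\epsilon\bar q\,\mathbf y_1+O(\epsilon^2),\qquad H_0\mathbf y_1=-H_0'n_a .
$$

The equation for $\mathbf y_1$ is solvable by Eq. (A1), and $\mathbf y_1$ is even under $S$. Define

$$
\sigma c_\ell^2=n_a\cdot\big(\tfrac12H_0''n_a+H_0'\mathbf y_1\big),\qquad \sigma c_\times^2=n_x\cdot\big(\tfrac12H_0''n_a+H_0'\mathbf y_1\big). \tag{A2}
$$

The three remaining equations are the projections on $n_a$, $n_x$, and $n_z$. After division by $\epsilon^2$ they are real and analytic, and they read

$$
\begin{aligned}
\sigma\big[\bar\omega_\parallel^2-(v^2-c_\ell^2)\bar q^2\big]&=O(\epsilon),\\
\mu\,\bar t_x-\sigma(v^2-c_\times^2)\bar q^2&=O(\epsilon),\\
\mu\,\bar t_z&=O(\epsilon).
\end{aligned} \tag{A3}
$$

The second equation uses $H_1n_x=0$. In the third, the terms independent of $\mu$ vanish at this order by parity.

At $\epsilon=0$ a solution is

$$
v=v_*,\qquad \bar q=\frac{\bar\omega_\parallel}{\sqrt{v_*^2-c_\ell^2}},\qquad \mu=\frac{\sigma(v_*^2-c_\times^2)\bar q^2}{\bar t_x}\neq0 .
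$$

In the variables $(v,\bar q,\mu)$, with the third equation taken first, the Jacobian is triangular. Its diagonal entries are $\mu\,\partial_v\bar t_z$, $-2\sigma(v_*^2-c_\ell^2)\bar q$, and $\bar t_x$. All are nonzero, by Sec. IV.B and assumption 5.

The implicit function theorem now gives an exact real solution for every small $\epsilon$, satisfying Eq. (4.8). The vector $\Psi$ is nonzero and decays exponentially with depth. Since $\rho v_*^2>C_{44}$, the lowest sagittal bulk branch at this $q$ passes through $\omega$ as its normal wave number increases. The mode is therefore embedded in the continuum, which completes the proof.
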